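# The Exact Threshold for Approximate Ising Model Selection

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine, up to a factor $1+o(1)$, how many samples are needed to estimate the graph of a bounded-degree ferromagnetic Ising model when a fraction of the edges may be wrong. For graphs with $p$ nodes, at most $k$ edges and degree at most $d$, at any fixed temperature, the threshold is
$$n^*=\max\Big\{\frac{\log(p^2/k)}{I_0},\ \frac{\log k}{I_*}\Big\}.$$
Here $I_0$ is the mutual information across an isolated edge, and $I_*$ is the mutual information across an edge of the infinite $d$-regular tree in its plus state. Above $n^*$, a polynomial-time decoder recovers all but an arbitrarily small fraction of the edges, uniformly over the class. Below $n^*$, no decoder recovers a positive fraction in the worst case.

The decoder needs no assumption of correlation decay, girth or expansion. Its analysis rests on two facts about arbitrary bounded-degree graphs. First, no edge is less informative than an edge of the regular tree. Second, most connected patches can be decoupled from all distant nodes by conditioning on a few spins, whose number does not depend on the size of the patch.

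## I. Introduction

The graph of a bounded-degree Ising model on $p$ nodes can be learned from $\Theta(\log p)$ independent samples. The coefficient of $\log p$ carries the whole dependence on the temperature and the degree, and plays the role that inverse capacity plays in channel coding. The known upper and lower bounds on it differ by a factor exponential in the interaction strength.

Scarlett and Cevher [1] asked how much is saved if a fraction of the edges may be wrong. Their lower bounds indicate that the saving is often small, but they leave the true sample complexity open.

We find it exactly, for every fixed degree and temperature. The answer does not depend on the tolerated fraction of errors: recovering one percent of the edges takes asymptotically as many samples as recovering ninety-nine percent. It is attained in polynomial time.

### A. Problem Statement

We use the model and criterion of [1]. A graph $G=(V,E)$ on $V=\{1,\dots,p\}$ defines the distribution
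$$P_G(x)=\frac1{Z_G}\exp\Big(\lambda\sum_{uv\in E}x_ux_v\Big),\qquad x\in\{-1,1\}^p,$$
where $\lambda>0$ and each edge is counted once. A decoder maps $n$ independent samples from $P_G$ to an edge set $\hat E$.

**Graph Class:** $\mathcal G_{k,d}$ consists of all graphs with at most $k$ edges and maximum degree at most $d$. The parameters $\lambda$, $d$ and $k$ are known. We fix $\lambda$ and $d$ and let $p\to\infty$, with $k\to\infty$ at any rate subject to $k\le pd/2$.

**Recovery Criterion:** For $\theta\in(0,1)$, the error probability is
$$P_{\rm e}(\theta k)=\max_{G\in\mathcal G_{k,d}}\mathbb P\big[|E\,\Delta\,\hat E|>\theta k\big].$$

**Notation:** Logarithms are natural, and $t=\tanh\lambda$. The neighborhood of $u$ is $N_u$, and $X_S=(X_v)_{v\in S}$. We write $\langle A\rangle=\mathbb E\prod_{v\in A}X_v$ and abbreviate $\{u\}\cup A$ to $uA$. For a law $\nu$ on $\{-1,1\}^2$, $I(\nu)$ is the mutual information between its coordinates. Nodes in different components are at infinite distance.

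### B. Related Work

Lower bounds for exact recovery were given in [2], [3], and for approximate recovery in [4], [1]. Algorithms using $O(\log p)$ samples at every temperature include [5]–[8]. Lokhov et al. [9] summarize the information-theoretic bounds as a growth rate $e^{c\lambda d}$ with $c$ between $1$ and $4$. Conditional independence tests were analyzed under correlation decay in [10], and several simple algorithms are known to fail once long-range correlations appear [11]. None of these works identifies the leading constant.

Thresholds of the form "mutual information equals the logarithm of the number of candidates" are known for database alignment [12], [13]. Related results hold for graphs planted among independent edge weights [14]. The first term of $n^*$ is of this familiar type. The second involves dependence that spreads through an unknown graph. Deriving an all-or-nothing transition from the growth of mutual information is a known technique; see [15], [16].

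The decomposition of a ferromagnet into two phases is known for locally tree-like regular graphs [17], [18], and for invariant states on amenable transitive graphs [19]. We need a substitute that holds on every finite graph of bounded degree. Its proof uses uniqueness of large random-current clusters, an idea from [20], [19]. We quantify uniqueness by the argument of Aizenman, Kesten and Newman [21], in the "two-ghost" form that Hutchcroft developed and applied to the Ising model [22]. The greedy conditioning step is the pinning argument of [23], [24].

### C. Contributions

Table I compares our results with those of [1].

| | Result of [1] | This paper |
|---|---|---|
| Error fraction | $\theta<\frac{d-2}{4d}$ | every $\theta\in(0,1)$ |
| Necessary, $k\le p/4$ | $\frac{2(1-\theta)\log p}{\lambda\tanh\lambda}$ | $(1-\epsilon)n^*$ |
| Necessary, $k>p/4$ | bounded in $p$ | $(1-\epsilon)n^*$ |
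| Sufficient | not studied | $(1+\epsilon)n^*$, in polynomial time |

*Table I: Leading-order bounds for $\mathcal G_{k,d}$ with $\lambda$ and $d$ fixed.*

The main difficulty is achievability at low temperature. Distant spins are then correlated through the phase of the model, so an optimal edge test must condition on that phase. A general graph can have polynomially many regions, each with its own phase. Naming the right region for each node separately costs order $\log p$ nats per node, which is as much as the edges themselves. We overcome this in three steps.

1. We show that an edge carries at least $I_*-o(1)$ nats under any conditioning on distant spins (Lemma 3).
2. We show that one small set of reference spins serves a whole connected patch (Theorem 3). The cost of naming it is then shared by arbitrarily many nodes.
3. We grow a candidate patch from every reference set and starting node, and select among the candidates using a small fraction of the samples.

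## II. Main Results

The proofs are in Sections III–V.

### A. The Threshold

For $g\in\mathbb R$, define
$$f(g)=\operatorname{artanh}(t\tanh g),\qquad \nu_g(x,y)\propto e^{\lambda xy+g(x+y)}.$$
Let $h\ge0$ be the largest solution of $h=(d-1)f(h)$. Then $\nu_h$ is the law of two adjacent spins in the plus state of the $d$-regular tree. Put
$$I_0=I(\nu_0)=\lambda t-\log\cosh\lambda,\qquad I_*=I(\nu_h),$$
$$n^*=\max\Big\{\frac{\log(p^2/k)}{I_0},\ \frac{\log k}{I_*}\Big\}.\tag{1}$$
We have $0<I_*\le I_0$ (see Lemma 2), and $n^*=\Theta(\log p)$.

**Theorem 1** *(Achievability).* For all $\epsilon>0$ and $\theta\in(0,1)$, there is a decoder with running time polynomial in $p$ such that $P_{\rm e}(\theta k)\to0$ whenever $n\ge(1+\epsilon)n^*$.

**Theorem 2** *(Converse).* There is a random graph in $\mathcal G_{k,d}$, with at least $k-d$ edges, for which the following holds. If $\epsilon>0$ is fixed and $n\le(1-\epsilon)n^*$, then every decoder that outputs at most $2k$ edges satisfies
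$$\mathbb E|E\cap\hat E|=o(k).$$
Consequently, $P_{\rm e}(\theta k)\to1$ for every decoder and every $\theta\in(0,1)$.

When $k=\Theta(p)$, the threshold is $(1+o(1))\log p/I_*$, and there are two regimes.

- If $(d-1)\tanh\lambda\le1$, then $h=0$ and $I_*=I_0$. The whole class is no harder than a collection of isolated edges.
- If $(d-1)\tanh\lambda>1$, then $h>0$ and $I_*<I_0$. Random regular graphs are asymptotically the hardest members of the class.

The minimax sample complexity therefore changes form exactly at the critical temperature of the tree.

The formula also gives the behavior for large degree, with $p\to\infty$ taken first. For fixed $\lambda$ and $d\to\infty$,
$$I_*\sim(4\lambda-1+e^{-4\lambda})\,e^{-4\lambda(d-1)}.$$
For $\lambda=\beta/d$, we have $I_*\sim\frac12\lambda^2(1-m^2)^2$, where $m$ is the largest root of $m=\tanh\beta m$. So $\Theta(d^2\log p)$ samples are needed even when $k=\Theta(pd)$. In this order of limits, that closes the gap left open in [1] for $\mathcal G_{k,d}$.

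### B. Long-Range Dependence on Arbitrary Graphs

**Theorem 3** *(Shared reference sets).* Fix $\lambda$, $d$, integers $M,L\ge1$, and $\delta>0$. For all sufficiently large $R$, every graph of maximum degree at most $d$ has a set of at most $\delta|E|$ *exceptional* edges with the following property.

Let $A$ be any set of at most $L$ nodes that is connected by non-exceptional edges. Let $A^{\rm far}$ be the set of nodes at distance at least $R$ from $A$. Then there is a set $S\subseteq A^{\rm far}$ with $|S|\le M$ such that
$$\mathbb E\big|\operatorname{Cov}(X_u,X_v\mid X_S)\big|\le\frac2{\sqrt M}\qquad\text{for all }u\in A,\ v\in A^{\rm far}.\tag{2}$$

The bound in (2) does not depend on $L$. Pinning separately for each $u\in A$ would need a number of reference spins proportional to $L$, which is too many for Theorem 1.

## III. Auxiliary Results

### A. The Regular Tree Is Extremal

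We use the following standard facts [25].

**Lemma 1.** On a graph of maximum degree at most $d$:

(i) Given any other spins, $X_u$ takes each value with probability at least $\kappa=(1+e^{2\lambda d})^{-1}$.

(ii) (Griffiths) $\langle A\rangle\ge0$ and $\langle A\Delta A'\rangle\ge\langle A\rangle\langle A'\rangle$. For an edge $uv$, $\langle uv\rangle\ge t$.

(iii) (FKG) Given $X_S=x_S$, any two spins have nonnegative covariance, and each mean is nondecreasing in $x_S$.

For $\alpha,\beta\in(-1,1)$, let $\mu_{\alpha,\beta}(x,y)\propto(1+txy)(1+\alpha x)(1+\beta y)$. Thus $\nu_g=\mu_{\tanh g,\tanh g}$.

**Lemma 2.** If $|\alpha|,|\beta|\le\tau<1$, then $I(\mu_{\alpha,\beta})\ge I(\mu_{\tau,\tau})$.

*Proof.* See Appendix A. ∎

Let $m(g)=\tanh(g+f(g))$ and $\psi(g)$ denote the means of $x$ and $xy$ under $\nu_g$. Set $h_0=\infty$ and $h_{r+1}=(d-1)f(h_r)$, so that $h_r\downarrow h$. Write $\tau_r=\tanh h_r$.

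**Lemma 3.** Let $uv$ be an edge in a graph of maximum degree at most $d$, and let $R\ge1$. If $S$ is at distance at least $R$ from $\{u,v\}$, then for every $x_S$,
$$I(X_u;X_v\mid X_S=x_S)\ge I(\nu_{h_R}),\qquad\big|\mathbb E[X_u\mid X_S=x_S]\big|\le m(h_R).$$
If $uv$ lies on no cycle of length at most $2R$, then also $\langle uv\rangle\le\psi(h_R)$.

*Proof.* Adding an edge $uv$ multiplies the weights by $1+tx_ux_v$. It changes the means $(\alpha,\beta,\gamma)$ of $(X_u,X_v,X_uX_v)$ to
$$\Big(\frac{\alpha+t\beta}{1+t\gamma},\ \frac{\beta+t\alpha}{1+t\gamma},\ \frac{\gamma+t}{1+t\gamma}\Big).\tag{3}$$
This also holds conditionally on $X_S$, and FKG gives $\gamma\ge\alpha\beta$.

We first claim that, in any graph of maximum degree at most $d$, a node of degree at most $d-1$ at distance at least $r$ from $S$ has conditional mean in $[-\tau_r,\tau_r]$. By monotonicity and symmetry, it suffices to prove the upper bound when $x_S\equiv1$, in which case all means are nonnegative.

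The case $r=0$ is trivial. For the step from $r$ to $r+1$, delete the edges at the node and restore them one at a time. Just before an edge is restored, its other endpoint has degree at most $d-1$ and distance at least $r$ from $S$. Its mean is therefore at most $\tau_r$. By (3), restoring the edge increases the artanh of the node's mean by at most $f(h_r)$. This proves the claim.

Now let $(\alpha,\beta,\gamma)$ be the conditional moments in $G-uv$, so that $|\alpha|,|\beta|\le\tau_R$. Since $\gamma\ge\alpha\beta$, there is $s\in(0,1]$ with
$$\frac{s}{1+ts^2\alpha\beta}=\frac1{1+t\gamma}.$$
By (3), the conditional law of $(X_u,X_v)$ in $G$ has the same marginals as $\mu_{s\alpha,s\beta}$. This gives the bound on the mean.

The odds ratio of the conditional law is at least $e^{4\lambda}$, by FKG in $G-uv$. That of $\mu_{s\alpha,s\beta}$ equals $e^{4\lambda}$. With the marginals fixed, the log odds ratio increases with the probability of $(1,1)$, and it is the derivative of the mutual information in that probability. So the conditional mutual information is at least $I(\mu_{s\alpha,s\beta})$, and Lemma 2 applies.

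For the last statement, let $S$ contain all nodes at distance at least $R$ from $\{u,v\}$. Then $S$ separates $u$ from $v$ in $G-uv$. Hence $\gamma=\alpha\beta\le\tau_R^2$, and (3) gives the result. ∎

### B. Correlations with Distant Spins Are Nearly of Rank One

We recall the random-current representation [26]. A *current* on the induced graph $G[U]$ assigns an integer $\mathbf n_e\ge0$ to each edge, and has weight $W(\mathbf n)=\prod_e\lambda^{\mathbf n_e}/\mathbf n_e!$. Its *sources* $\partial\mathbf n$ are the nodes whose incident values have odd sum.

Let $z_U$ be the total weight of the currents without sources. Let $Q_U^A$ be the measure giving mass $W(\mathbf n)W(\mathbf m)/z_U^2$ to each pair with $\partial\mathbf n=A$ and $\partial\mathbf m=\emptyset$. Its total mass is $\langle A\rangle_U\le1$, the correlation in $G[U]$. We omit $U$ when $U=V$.

The *clusters* are the components formed by the edges with $\mathbf n_e+\mathbf m_e>0$, and $C_a$ is the cluster of $a$. Let $\mathcal E_A$ be the event that every cluster contains an even number of nodes of $A$. The switching lemma [26] states that
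$$\langle A\rangle_U\langle A'\rangle_U=Q_U^{A\Delta A'}(\mathcal E_{A'}).\tag{4}$$
Both currents vanish on the edges leaving a cluster. So, for any event $\mathcal F$ determined by the edges within $C^c$,
$$Q^A(C_a=C,\ \mathcal F)=Q^{A\cap C}(C_a=C)\;Q_{C^c}^{A\setminus C}(\mathcal F).\tag{5}$$

For an edge $ab$, define
$$\pi_R(ab)=Q^\emptyset\big(C_a\ne C_b,\ |C_a|\ge R,\ |C_b|\ge R\big).$$

**Lemma 4.** If the maximum degree is at most $d$, then
$$\sum_{e\in E}\pi_R(e)\le\frac{30\,d\,|E|}{(1-1/\cosh\lambda)\sqrt R}.$$

*Proof.* See Appendix B. ∎

The next lemma bounds a quantity involving arbitrary distant sets by one that does not involve them. This uniformity is what the decoder needs.

**Lemma 5.** Let $ab\in E$. Let $K,K'$ be sets of at most $j$ nodes each, at distance at least $R\ge1$ from $\{a,b\}$. Then
$$\big|\langle aK\rangle\langle bK'\rangle-\langle bK\rangle\langle aK'\rangle\big|\le4^j\,\pi_R(ab)^{1/4}.$$

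*Proof.* Put $D=K\Delta K'$. By (4), the two products equal $Q^{abD}(\mathcal E_{bK'})$ and $Q^{abD}(\mathcal E_{aK'})$. These events coincide when $C_a=C_b$. By (5), the difference is therefore at most
$$Q^{abD}(C_a\ne C_b)=\sum_{D_1\subseteq D}\ \sum_{\substack{C\ni a,\ b\notin C\\ C\cap D=D_1}}Q^{aD_1}(C_a=C)\,\langle bD_2\rangle_{C^c},$$
where $D_2=D\setminus D_1$. There are at most $4^j$ choices of $D_1$. Fix one, and call the inner sum $\Sigma$.

On $\mathcal E_{bD_2}$, the cluster of $b$ reaches $D_2$. So (4) gives
$$\langle bD_2\rangle_{C^c}^2\le Q^\emptyset_{C^c}(|C_b|\ge R).$$
Since $Q^{aD_1}$ has mass at most one, Cauchy–Schwarz and (5) yield
$$\Sigma^2\le Q^{aD_1}\big(|C_b|\ge R,\ C_b\cap aD_1=\emptyset\big)=\sum_{C'}Q^\emptyset(C_b=C')\,\langle aD_1\rangle_{C'^c}.$$
The last sum is over sets $C'\ni b$ of size at least $R$ that avoid $aD_1$.

In the same way, $\langle aD_1\rangle_{C'^c}^2\le Q^\emptyset_{C'^c}(|C_a|\ge R)$. A second use of Cauchy–Schwarz and (5) gives $\Sigma^4\le\pi_R(ab)$. ∎

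### C. Proof of Theorem 3

Call $e$ exceptional if $\pi_R(e)>R^{-1/4}$. By Lemma 4, at most $\delta|E|$ edges are exceptional when $R$ is large. Fix $A$ as in the theorem, and put $\zeta=2^{-M-2}M^{-1/2}$. Below, $K$ ranges over the subsets of $A^{\rm far}$ of size at most $M+1$.

*Step 1: One node represents the patch.* We find $o\in A$ and numbers $\rho_u\in[0,1]$ such that
$$|\langle uK\rangle-\rho_u\langle oK\rangle|\le\zeta\qquad\text{for all }u\in A\text{ and all }K.\tag{6}$$
Let $(o,K_0)$ maximize $\langle oK_0\rangle$. If the maximum is at most $\zeta$, take $\rho_u=0$.

Otherwise, Lemma 1(ii) gives $\langle uK_0\rangle\ge t^L\zeta$ for all $u\in A$. For each non-exceptional edge $ab$ in $A$, Lemma 5 then gives
$$\Big|\frac{\langle aK\rangle}{\langle aK_0\rangle}-\frac{\langle bK\rangle}{\langle bK_0\rangle}\Big|\le\frac{4^{M+1}R^{-1/16}}{(t^L\zeta)^2}\le\frac\zeta L$$
when $R$ is large. Sum along a path from $o$ to $u$, and multiply by $\langle uK_0\rangle\le1$. This proves (6) with $\rho_u=\langle uK_0\rangle/\langle oK_0\rangle$.

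*Step 2: Decoupling the representative.* Adding $v$ to $S$ lowers $\mathbb E\operatorname{Var}(X_o\mid X_S)$ by at least $\mathbb E[\operatorname{Cov}(X_o,X_v\mid X_S)^2]$. Start from $S=\emptyset$, and keep adding a node of $A^{\rm far}$ for which the latter quantity exceeds $1/M$. The process stops with $|S|\le M$. At that point,
$$\mathbb E|\operatorname{Cov}(X_o,X_v\mid X_S)|\le M^{-1/2}\qquad\text{for all }v\in A^{\rm far}.$$

*Step 3: The other nodes.* Let $Y=X_u-\rho_uX_o$. By (6) and Fourier inversion, $|\mathbb E[Y\mathbf 1\{X_{vS}=x\}]|\le\zeta$ for every $x$. Hence $\mathbb E\big|\mathbb E[Y\mid X_{vS}]\big|\le2^{M+1}\zeta$, and
$$\mathbb E|\operatorname{Cov}(Y,X_v\mid X_S)|\le2^{M+2}\zeta=M^{-1/2}.$$
Since $X_u=Y+\rho_uX_o$ and $\rho_u\le1$, this proves (2). ∎

### D. A Bound for the Pseudo-Likelihood

For $N\subseteq V\setminus\{u\}$ with $|N|\le d$, define the pseudo-likelihood score [27]
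$$\ell(u,N)=\log\Big(1+X_u\tanh\Big(\lambda\sum_{v\in N}X_v\Big)\Big).$$
It satisfies $\ell(u,\emptyset)=0$ and $|\ell(u,N)|\le2\lambda d$.

**Lemma 6.** There are $c_1,c_2>0$, depending only on $\lambda$ and $d$, such that the following holds for every $G\in\mathcal G_{k,d}$. Fix sets $N'_u\subseteq V\setminus\{u\}$ of size at most $d$, and let $E'=\{uv:v\in N'_u\text{ and }u\in N'_v\}$. Then
$$\mathbb E\exp\Big(c_1\sum_u\big[\ell(u,N'_u)-\ell(u,N_u)\big]\Big)\le e^{-c_2|E\Delta E'|}.$$

*Proof.* See Appendix C. ∎

## IV. A Decoder and the Proof of Theorem 1

### A. The Decoder

Use two disjoint batches of samples, of sizes $n_1=\lceil(1+\epsilon/2)n^*\rceil$ and $n_2=\lfloor\epsilon n^*/3\rfloor$. The constants $\eta,M,L,B$ are chosen below.

> **Decoder$(\eta,M,L,B)$:**
>
> 1. *Lists.* For each $S$ with $|S|\le M$ and each $u\notin S$, let $\Gamma_S(u)$ consist of the nodes $v\notin uS$ that pass two tests on the first batch. The empirical mean of $X_uX_v$ must be at least $t-\eta$, and the empirical value of $I(X_u;X_v\mid X_S)$ must be at least $I_*-\eta$. If more than $B$ nodes pass, or if $u\in S$, set $\Gamma_S(u)=\emptyset$.
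> 2. *Bundles.* A *proposal* is a pair $(u,N)$ with $|N|\le d$. The collection $\mathcal B_0$ contains all proposals with $N\subseteq\Gamma_\emptyset(u)$. For each $S$ and each node $w$, the *bundle* $\mathcal B_{S,w}$ contains all proposals with $N\subseteq\Gamma_S(u)$ such that $u$ can be reached from $w$ in at most $dL$ steps along the lists $\Gamma_S$.
> 3. *Selection.* Let $\hat\ell$ be the average of $\ell$ over the second batch. For a collection $\mathcal C\supseteq\mathcal B_0$, put
> $$\operatorname{val}(\mathcal C)=\sum_u\max_{N:(u,N)\in\mathcal C}\hat\ell(u,N).$$
> Starting from $\mathcal B_0$, add the bundle that increases this value most. Do so $T=\lceil k/\sqrt L\rceil$ times.
> 4. *Output.* Let $\hat N_u$ attain the maximum for $u$ in the final collection. Output $\hat E=\{uv:v\in\hat N_u\text{ and }u\in\hat N_v\}$.

Each bundle has bounded size, and the running time is $p^{M+O(1)}$.

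Let $J(x)=\frac{1+x}2\log(1+x)+\frac{1-x}2\log(1-x)$, so that $J(t)=I_0$. We choose the constants in the following order.

- Take $\eta\in(0,t)$ so small that
$$\Big(1+\frac\epsilon2\Big)\min\Big\{\frac{J(t-\eta)}{I_0},\frac{I_*-3\eta}{I_*}\Big\}\ge1+\frac\epsilon4.\tag{7}$$
- Take $M\ge(\kappa^2\eta)^{-2}$ and $\delta=c_2\theta/(20c_1\lambda d)$.
- Take $L$ so large that, for all large $p$,
$$e^{-\sqrt L/4}\le\delta,\qquad(M+1)T\log(p+1)\le\tfrac14c_2\theta n_2k.\tag{8}$$
This is possible because $n_2=\Theta(\log p)$ and $M$ does not depend on $L$.
- Take $R\ge2$ so large that Theorem 3 holds with parameters $(M,dL,\delta/(dL))$ and that $I(\nu_{h_{R-1}})\ge I_*-\eta/2$. Put $B=dL(d+1)^R$.

All estimates below are uniform over $G\in\mathcal G_{k,d}$.

### B. A Few Bundles Cover the Graph

**Lemma 7.** With probability $1-o(1)$ over the first batch:

(i) at most $3k$ nodes $u$ have $\Gamma_S(u)\ne\emptyset$ for some $S$;

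(ii) there are at most $4k/L$ bundles that, together with $\mathcal B_0$, contain $(u,N_u)$ for all but $2\delta k$ nodes $u$.

*Proof.* Call a pair *stray* if its nodes lie in different components and it passes the correlation test. For nodes in different components, $X_uX_v$ is uniform. By the Chernoff bound and (7), the expected number of stray pairs is at most
$$p^2e^{-n_1J(t-\eta)}\le k\,(k/p^2)^{\epsilon/4}=o(k).$$
At most $2k$ nodes are non-isolated, so (i) follows.

*Small components.* An isolated node always has $(u,\emptyset)\in\mathcal B_0$. Let $u$ be a non-isolated node in a component of size less than $L$. Each neighbor $v$ has $\langle uv\rangle\ge t$ and $I(X_u;X_v)=J(\langle uv\rangle)\ge I_*$. So $v$ passes both tests for $S=\emptyset$ with probability $1-o(1)$. If $u$ is in no stray pair, at most $L\le B$ nodes pass. Hence $\mathcal B_0$ misses $o(k)$ of these nodes in expectation.

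*Large components.* In a rooted spanning tree of each remaining component, repeatedly remove a minimal full subtree with at least $L$ nodes. Such a subtree has at most $dL$ nodes, and fewer than $L$ nodes remain at the end. This partitions the large components into at most $4k/L$ connected *patches*, each of size at most $dL$.

At most $\delta k$ nodes lie in patches that contain an exceptional edge. Let $A$ be any other patch, let $S$ be given by Theorem 3, and fix $u\in A$.

By Lemma 3, each neighbor $v$ of $u$ has $I(X_u;X_v\mid X_S)\ge I_*-\eta/2$. It therefore passes both tests with probability $1-o(1)$.

Now let $v\in A^{\rm far}\setminus S$, and let $P$ be the law of $(X_u,X_v,X_S)$. By Lemma 1(i),
$$\log\frac{P(x_u,x_v\mid x_S)}{P(x_u\mid x_S)P(x_v\mid x_S)}\le\Lambda(x_S):=\frac{|\operatorname{Cov}(X_u,X_v\mid X_S=x_S)|}{4\kappa^2}.$$
By (2) and the choice of $M$, we have $\mathbb E\Lambda(X_S)\le\eta/2$.

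Let $\mathcal A$ be the event that each $x_S$ has empirical frequency at most $2P(x_S)$. It has probability $1-o(1)$, since $P(x_S)\ge\kappa^M$. Any empirical law $\hat P$ of $(X_u,X_v,X_S)$ consistent with $\mathcal A$ satisfies
$$D(\hat P\|P)\ge D(\hat P\|P_SP_{u|S}P_{v|S})-\eta\ge I_{\hat P}(X_u;X_v\mid X_S)-\eta.$$
By the method of types and (7), the probability that $\mathcal A$ holds and $v$ passes is at most
$$(n_1+1)^{2^{M+2}}e^{-n_1(I_*-2\eta)}\le e^{-n_1(I_*-3\eta)}\le k^{-1-\epsilon/4}$$
for large $p$. The component of $u$ has at most $2k$ nodes. So with probability $1-o(1)$, none of its nodes in $A^{\rm far}$ passes.

At most $B$ nodes lie outside $A^{\rm far}$. Suppose the events above hold for all $u\in A$, and no stray pair meets $A$. Then $N_u\subseteq\Gamma_S(u)$ for all $u\in A$. For any $w\in A$, the bundle $\mathcal B_{S,w}$ then contains $(u,N_u)$ for all $u\in A$.

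Patches have bounded size, so the expected number of nodes in patches where this fails is $o(k)$. Markov's inequality gives (ii). ∎

### C. The Selection Step

Fix a first batch for which Lemma 7 holds. Let $\mathcal C^*$ be the collection in part (ii). Then
$$\operatorname{val}(\mathcal C^*)\ge\sum_u\hat\ell(u,N_u)-4\lambda d\delta k.$$
By part (i), all values lie in $[0,6\lambda dk]$.

We apply the standard greedy argument [28]. For any current collection $\mathcal C$, the gains from adding the individual bundles of $\mathcal C^*$ sum to at least $\operatorname{val}(\mathcal C^*)-\operatorname{val}(\mathcal C)$. Each step thus removes at least a fraction $L/(4k)$ of this deficit. After $T$ steps, the deficit is at most $6\lambda dk\,e^{-\sqrt L/4}$. By (8),
$$\sum_u\big[\hat\ell(u,\hat N_u)-\hat\ell(u,N_u)\big]\ge-10\lambda d\delta k.\tag{9}$$

There are at most $(p+1)^{(M+1)T}$ choices of $T$ bundles. Each resulting collection has $O(k)$ proposals with $N\ne\emptyset$. So the first batch confines $(\hat N_u)_{u\in V}$ to a set of at most $(p+1)^{(M+1)T}2^{O(k)}$ assignments.

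Fix one such assignment whose edge set differs from $E$ in more than $\theta k$ edges. By Lemma 6 and Markov's inequality, it satisfies (9) with probability at most
$$\exp\big(n_2k(10c_1\lambda d\delta-c_2\theta)\big)=e^{-c_2\theta n_2k/2}.$$
By (8), the union bound over these assignments is $\exp(-c_2\theta n_2k/4+O(k))\to0$. This proves Theorem 1. ∎

## V. Graph Ensembles and the Proof of Theorem 2

### A. An Information Inequality for Partial Recovery

Fano's inequality with distortion, as used in [1], loses a factor $1-\theta$. We avoid the loss by using Theorem 1. If many edges were known early, later samples would be less informative, and recovery just above $n^*$ would be impossible.

**Lemma 8.** Let $G$ be a random graph in $\mathcal G_{k,d}$, and let $X\sim P_G$. Suppose that for some constants $\bar I,c>0$:

(a) $H(G)\ge(1-o(1))k\bar In^*$;

(b) uniformly over random sets $F\subseteq E$ that are independent of $X$ given $G$,
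$$H(X\mid F)-H(X\mid G)\le k\bar I-c\,\mathbb E|F|+o(k).$$

If $n\le(1-\epsilon)n^*$ and $|\hat E|\le2k$, then $\mathbb E|E\cap\hat E|=o(k)$.

*Proof.* We may assume that the decoder is deterministic. Write $\mathbf X^i$ for the first $i$ samples. Fix $\epsilon'>0$ and put $n_+=\lceil(1+\epsilon')n^*\rceil$.

At most $p^{2q}$ graphs lie within edit distance $q$ of a given graph. So Theorem 1 and Fano's inequality give $H(G\mid\mathbf X^{n_+})\le(2\theta+o(1))k\log p$ for every $\theta>0$. By (a),
$$I(G;\mathbf X^{n_+})\ge k\bar In^*-o(kn^*).$$

Let $F=E\cap\hat E(\mathbf X^n)$, so that $H(F\mid\mathbf X^n)\le2k\log2$. Expand $I(G;\mathbf X^{n_+},F)$ by the chain rule, revealing $F$ after sample $n$. Apply (b) with the empty set to the first $n$ samples, and with $F$ to the others. This gives
$$I(G;\mathbf X^{n_+})\le n_+\big(k\bar I+o(k)\big)+2k\log2-(n_+-n)\,c\,\mathbb E|F|.$$
Comparing the two bounds yields $c\epsilon\,\mathbb E|F|\le\epsilon'k\bar I+o(k)$. Since $\epsilon'$ is arbitrary, the lemma follows. ∎

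### B. Ensemble 1: Random Matchings

This is the isolated-edge ensemble of [1].

> **Ensemble 1** (for $k\le p/2$): $G$ is a uniformly random set of $k$ disjoint edges.

It has the following properties:

- The number of graphs is $\frac{p!}{(p-2k)!\,k!\,2^k}\ge\big(\frac{p^2}{2e^2k}\big)^k$. So $H(G)\ge k\log(p^2/k)-O(k)$.
- We have $H(X\mid G)=p\log2-kI_0$.
- Given $F$, the spins on each edge of $F$ have law $\nu_0$. So $H(X\mid F)\le p\log2-I_0\mathbb E|F|$.

Thus (b) holds with $\bar I=c=I_0$.

### C. Ensemble 2: Random Regular Graphs

> **Ensemble 2:** $G$ is a uniformly random $d$-regular graph on a fixed set of $p'=2\lfloor k/d\rfloor$ nodes. It has $k'=p'd/2\ge k-d$ edges.

The other nodes carry no information, and we ignore them.

We use the following facts about the configuration model [29]. A uniform pairing of the $2k'$ half-edges gives a simple graph with probability bounded away from zero. Conditioned on being simple, the graph is uniform. The expected number of cycles of each fixed length is bounded. Counting pairings gives $H(G)=k'\log k-O(k)$.

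For an exchangeable law $\nu$ on $\{-1,1\}^2$ with marginal $\bar\nu$, define the Bethe functional
$$\Phi(\nu)=H(\bar\nu)+\frac d2\big(\lambda\,\mathbb E_\nu[xy]-I(\nu)\big).$$
Ruozzi [30] proved that the Bethe approximation is a lower bound on the partition function of every binary model with log-supermodular factors. For a $d$-regular ferromagnet, this gives
$$\log Z_G\ge p'\Phi(\nu)\qquad\text{for every such }\nu.\tag{10}$$

The next lemma is known [17], [18]. We include a short proof.

**Lemma 9.** Let $\hat m=\frac1{p'}\sum_uX_u$ and $\hat\psi=\frac1{k'}\sum_{uv\in E}X_uX_v$. Under Ensemble 2, $(|\hat m|,\hat\psi)\to(m(h),\psi(h))$ in probability.

*Proof.* Among the laws with mean $m(g)$, the unique maximizer of $\Phi$ is $\nu_g$, by the Gibbs variational principle. Differentiation gives
$$\frac{\partial}{\partial g}\Phi(\nu_g)=m'(g)\big[(d-1)f(g)-g\big].$$
The function $f$ is odd and strictly concave on $[0,\infty)$. So this derivative is positive on $(0,h)$ and negative on $(h,\infty)$. By symmetry and continuity, the only maximizers of $\Phi$ are $\nu_{\pm h}$.

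Let $\nu$ be a possible symmetrized empirical law of the spins on the edges. At most $e^{p'H(\bar\nu)}$ configurations $x$ have the corresponding mean. Fix one, order the half-edges at random, and pair consecutive ones. The resulting sequence of spins is uniform on its type class. So the edges have law $\nu$ with probability at most
$$k^{O(1)}e^{k'H(\nu)-2k'H(\bar\nu)}=k^{O(1)}e^{-k'I(\nu)}.$$
By (10), the probability of observing $\nu$ is at most $k^{O(1)}e^{p'(\Phi(\nu)-\Phi(\nu_h))}$. There are $k^{O(1)}$ possible laws, and the lemma follows. ∎

**Lemma 10.** Ensemble 2 satisfies (b) with $\bar I=I_*$ and $c=I_*/(2d)$.

*Proof.* By (10) and Lemma 9,
$$H(X\mid G)=\mathbb E\log Z_G-\lambda k'\,\mathbb E\hat\psi\ge p'H(\bar\nu_h)-k'I_*-o(k).\tag{11}$$

Let $\sigma\in\{-1,1\}$ be the sign of $\hat m$, with ties broken arbitrarily, and put $Y=\sigma X$. Choose a matching $F'\subseteq F$, as a function of $F$, with $|F'|\ge|F|/(2d)$.

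We bound $H(Y\mid F)$ by the cross-entropy relative to a product law, with $\nu_h$ on each edge of $F'$ and $\bar\nu_h$ on every other node. By Lemma 9, this gives
$$H(X\mid F)\le p'H(\bar\nu_h)-\mathbb E\sum_{uv\in F'}\imath(Y_u,Y_v)+o(k),\tag{12}$$
where
$$\imath(x,y)=\log\frac{\nu_h(x,y)}{\bar\nu_h(x)\bar\nu_h(y)}=I_*+\lambda\big(xy-\psi(h)\big)-f(h)\big(x+y-2m(h)\big).$$
Since $F$ and $X$ are independent given $G$, the expected sum in (12) is at least
$$I_*\mathbb E|F'|-\lambda\,\mathbb E\sum_{uv\in E}\big(\psi(h)-\langle uv\rangle\big)_+-f(h)\,\mathbb E\sum_u\big(\mathbb E[Y_u\mid G]-m(h)\big)_+.$$
It remains to show that both subtracted terms are $o(k)$.

For the first, Lemma 9 gives $\mathbb E\sum_{uv\in E}(\langle uv\rangle-\psi(h))=o(k)$. By Lemma 3 and the bound on short cycles, the positive parts of these summands have expected total at most $k'(\psi(h_R)-\psi(h))+O(1)$, for each fixed $R$. Since $h_R\to h$, this total is $o(k)$. The same then holds for the negative parts.

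The second term vanishes if $h=0$. If $h>0$, then $m(h)>0$. For large $p'$, on the event $|\hat m|\ge m(h)/2$, the sign $\sigma$ equals the sign of the sum of the spins at distance more than $R$ from $u$. Lemma 3 then gives
$$\mathbb E[Y_u\mid G]\le m(h_R)+2\,\mathbb P\big[|\hat m|<m(h)/2\mid G\big].$$
By Lemma 9, and since $R$ is arbitrary, this term is also $o(k)$.

Subtracting (11) from (12) proves the lemma. ∎

### D. Proof of Theorem 2

If $k\le p/2$ and the first term of (1) is the larger, use Ensemble 1. Otherwise use Ensemble 2. In the latter case, $n^*=(1+o(1))\log k/I_*$. Indeed, $k>p/2$ implies $\log(p^2/k)\le\log k+\log4$, and $I_*\le I_0$.

In both cases, conditions (a) and (b) hold, so Lemma 8 gives $\mathbb E|E\cap\hat E|=o(k)$.

For the final statement, an output with more than $2k$ edges always has more than $k$ errors. We may therefore replace it by the empty set. The resulting decoder satisfies $|E\Delta\hat E|\ge k-d-|E\cap\hat E|$, which exceeds $\theta k$ with probability $1-o(1)$. ∎

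## VI. Numerical Values

Table II evaluates the coefficient of $\log p$ for $d=3$ and $k=p/4$. The critical value is $\lambda\approx0.549$.

| $\lambda$ | 0.25 | 0.5 | 0.75 | 1 |
|---|---|---|---|---|
| Lower bound of [1], as $\theta\to0$ | 32.7 | 8.66 | 4.20 | 2.63 |
| Exact coefficient $1/I_*$, for all $\theta$ | 33.0 | 9.01 | 62.1 | 533 |

*Table II: Values of the formulas; no simulation is involved.*

For weak interactions and small $\theta$, the bound of [1] is nearly tight. Beyond the critical point that bound keeps decreasing, while the true sample complexity rises quickly.

## VII. Conclusion

We have found the exact minimax threshold for approximate selection of ferromagnetic Ising models, at every fixed temperature and degree bound. The transition is all-or-nothing, and it is attained in polynomial time.

Several questions remain. The exponent of our running time depends on $\lambda$, $d$ and $\epsilon$, and can be large, so a practical decoder at the threshold would be valuable. We have not determined the leading constant for exact recovery, or treated degrees that grow with $p$. Finally, Theorem 2 applies to any larger class of models that contains ours, but Theorem 3 uses ferromagnetism essentially. The sharp threshold for couplings of both signs is open.

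## Appendix A: Proof of Lemma 2

For fixed $\beta$, the conditional law of $y$ given $x$ does not depend on $\alpha$, and $\mathbb P[x=1]$ increases with $\alpha$. Mutual information is concave in the input law, so its minimum over $|\alpha|\le\tau$ is attained at an endpoint. The same holds for $\beta$. By symmetry, it remains to compare $\mu_{\tau,\tau}$ with $\mu_{\tau,-\tau}$.

After flipping $y$ in the second, the two laws are proportional to $(1\pm txy)(1+\tau x)(1+\tau y)$. Both are exchangeable. Their correlation coefficients are $\pm\rho_0$, where
$$\rho_0=\frac{t(1-\tau^2)}{1-t^2\tau^2}.$$

Consider any positive exchangeable binary law with correlation $\rho$ and marginal odds $w$. Its density relative to the product of its marginals is $1+z$. Under that product, $z$ takes the values $\rho/w$, $-\rho$ and $\rho w$, with probabilities proportional to $w^2$, $2w$ and $1$.

Taylor's formula gives $(1+z)\log(1+z)-z=\int_0^1(1-r)\frac{z^2}{1+rz}\,dr$. Averaging over the three values,
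$$I=\rho^2\int_0^1(1-r)\,\frac{1+s}{(1-s)(1+sw)(1+s/w)}\,dr,\qquad s=r\rho.$$
The difference $(1+sw)(1+s/w)-(1+s)^2=s(w+1/w-2)$ is nonnegative for $\rho>0$ and nonpositive for $\rho<0$. Therefore
$$I(\mu_{\tau,\tau})\le\rho_0^2\int_0^1\frac{1-r}{1-r^2\rho_0^2}\,dr\le I(\mu_{\tau,-\tau}).$$
This proves the lemma. The middle expression increases with $\rho_0$ and equals $I_0$ at $\rho_0=t$, so it also shows that $I_*<I_0$ when $h>0$. ∎

## Appendix B: Proof of Lemma 4

This is a finite-graph version of the argument in [21], [22]. Under $Q^\emptyset$, condition on $\mathbf m$ and on the parities of $\mathbf n$. The edges with even $\mathbf n_e$ then have $\mathbf n_e>0$ independently, with probability $s=1-1/\cosh\lambda$. So the clusters are distributed as those of $\omega_0\cup\{e:\xi_e=1\}$, where $\omega_0$ is fixed and the $\xi_e$ are independent Bernoulli$(s)$ variables.

Mark each node independently with probability $1/R$. Call a cluster marked if it contains a marked node. Let $Y(C)$ be the sum of $\xi_e-s$ over the edges touching $C$. Let $\mathcal N$ count the edges that join two distinct marked clusters.

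The event that $e$ touches a marked cluster does not depend on $\xi_e$. So the sum of $\xi_e-s$ over such edges has mean zero. The sum of $Y(C)$ over marked clusters counts each of these edges once, and the $\mathcal N$ joining edges a second time. The joining edges have $\xi_e=0$. Hence
$$s\,\mathbb E\mathcal N=-\mathbb E\sum_{C\text{ marked}}Y(C)\le\mathbb E\sum_C\min\Big\{1,\frac{|C|}R\Big\}|Y(C)|=\sum_u\mathbb E\frac{|Y(C_u)|}{\max\{|C_u|,R\}}.$$

Explore $C_u$ one edge at a time. This represents $Y(C_u)$ as a random walk $(\Sigma_j)$, with independent centered steps of variance at most $1/4$, stopped at a time $j\le d|C_u|$. Doob's inequality on dyadic blocks gives
$$\mathbb E\sup_j\frac{|\Sigma_j|}{\max\{j,R\}}\le\sum_{i\ge0}\frac{\sqrt{2^{i+1}R}}{2^iR}\le\frac5{\sqrt R}.$$
Only the non-isolated nodes contribute, and there are at most $2|E|$ of them. So $\mathbb E\mathcal N\le10d|E|/(s\sqrt R)$.

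Finally, two distinct clusters of size at least $R$ are both marked with probability at least $(1-e^{-1})^2>1/3$. ∎

## Appendix C: Proof of Lemma 6

A directed graph with out-degree at most $D$ has a proper coloring with $2D+1$ colors. We may therefore color $V$ with $\chi=4d+1$ colors so that no $u$ shares its color with a node of $N_u\cup N'_u$.

Put $c_1=1/(2\chi)$. Apply Hölder's inequality over the color classes $U$, and for each class condition on the spins outside it. The expectation in the lemma is then at most
$$\prod_U\Big(\mathbb E\prod_{u\in U}b_u\Big)^{1/\chi}.$$
Here $b_u\le1$ is the Bhattacharyya coefficient between the laws of one spin in the fields $\lambda\sum_{v\in N_u}X_v$ and $\lambda\sum_{v\in N'_u}X_v$. When these fields differ, $b_u\le1-c$ for some $c=c(\lambda,d)>0$.

Let $q=|E\Delta E'|$. Each edge of $E\Delta E'$ can be ordered as $(u,v)$ with $v\in N_u\Delta N'_u$. Some class $U$ contains the first node of at least $q/\chi$ of these pairs.

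Among those pairs, draw an arc from $(u,v)$ to every other pair that meets $\{u,v\}\cup N_u\cup N'_u\cup N_v$. The graph $E\Delta E'$ has degree at most $2d$, so the out-degrees are at most $2d(3d+2)$. We can thus select at least $c'q$ pairs with no arcs between them, where $c'=c'(d)>0$.

The selected pairs are disjoint, and their second nodes are pairwise non-adjacent. Condition on all spins except those at the second nodes. These remaining spins are independent, and each selected $b_u$ depends only on its own $X_v$. At least one value of $X_v$ makes the two fields differ. By Lemma 1(i),
$$\mathbb E\prod_{u\in U}b_u\le(1-\kappa c)^{c'q}.$$
The other classes contribute factors of at most one. The lemma follows with $c_2=\kappa cc'/\chi$. ∎
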